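\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tE}{\widetilde{E}}
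\newcommand{\hH}{\widehat{H}}
\newcommand{\ph}{\varphi}
\newcommand{\sma}{\wedge}
\newcommand{\rtarr}{\longrightarrow}

\title{Dimension functions of invertible $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group. We determine the image of the dimension homomorphism on the Picard group of genuine $G$-spectra. It is cut out by the Borel--Smith conditions and one further family of congruences, all of which are imposed on finite subquotients of $G$. This completes the exact sequence of Fausk, Lewis, and May and solves the stable realization problem for dimension functions of homotopy representations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The invertible $G$-spectra are the spheres of equivariant stable homotopy theory, and their equivalence classes form the group $\Pic(\Sp^G)$ on which equivariant cohomology theories are naturally graded. The first invariant of an invertible $G$-spectrum $X$ is its dimension function. This assigns to a closed subgroup $H$ the dimension of the geometric fixed point spectrum $\Phi^HX$, which is a sphere. The question of which functions occur has its roots in the work of Smith and Borel. It took its present form in the theory of homotopy representations of tom Dieck and Petrie \cite{tDP}. Building on that theory, Fausk, Lewis, and May \cite{FLM} constructed an exact sequence
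\begin{equation}\label{FLM}
0\rtarr \Pic(A(G))\rtarr \Pic(\Sp^G)\xrightarrow{\ \dim\ } C(G)
\end{equation}
for every compact Lie group $G$. Here $A(G)$ is the Burnside ring and $C(G)$ is the group of conjugation invariant, locally constant, integer valued functions on the space of closed subgroups.

The sequence leaves open the image of $\dim$. For finite $p$-groups the image is given by the Borel--Smith conditions \cite{DH,tD}. For general finite groups its rank is computed in \cite{tDP}. Bauer studied the linear relations for compact Lie groups \cite{Ba1}, and he found congruences that involve two primes \cite{Ba2}. Krause \cite{Kr} expressed the problem for finite groups in terms of stable module categories and solved it for $A_5$. We shall solve it in general.

\begin{thm}[Main theorem]\label{MAIN}
Let $G$ be a compact Lie group. A function $d\in C(G)$ is the dimension function of an invertible $G$-spectrum if and only if it satisfies the Borel--Smith conditions on the finite subquotients of $G$ and satisfies
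\[ d(1)-d(E)\equiv n\,\big(d(C)-d(Q)\big) \pmod{2n} \]
on each subquotient $Q=E\rtimes C$ of the following kind: $E$ is a nontrivial elementary abelian group of odd order, and $C$ is a cyclic group of coprime, prime power order that acts irreducibly on $E$ through a quotient of order $n$.
\end{thm}

When $C$ acts faithfully, the two sides of the congruence are equal for the dimension function of any representation. The theorem says exactly how much of that equality survives for nonlinear spheres. It also says that subquotients of positive dimension impose nothing beyond continuity.

We set up notation and restate the theorem in Section \ref{sec:statement}, and we prove it in Section \ref{sec:proof}. Two properties of orbits drive the proof. The mapping spectra between orbits are connective, and this lets us replace the sphere spectrum by $H\bZ$. Free orbits are self-dual up to suspension, and this lets us remove free cells as easily as we attach them. Together these reduce the theorem to the triviality of one object in the stable module category of each Weyl group. We trivialize that object on a maximal $p$-toral subgroup and then transfer the trivialization. The congruence is precisely what prevents cancellation in the double coset formula. Section \ref{sec:examples} gives examples. The passage from $H\bZ$ back to the sphere is in an appendix, Section \ref{sec:lift}.

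\medskip
\noindent{\bf Relation to earlier work.}
Building a sphere one orbit type at a time goes back to \cite{tDP}. For finite groups, the use of stable module categories to control the steps, and the reduction to $H\bZ$, are due to Krause \cite{Kr}. We extend both to compact Lie groups. Our main task is to evaluate the resulting obstruction for every group. When $E$ has prime order, our congruence refines that of Bauer \cite{Ba2}, whose realization theorem concerns the values of $d$ on subgroups of prime power order. Example \ref{rank} shows that groups $E$ of arbitrarily large rank are needed.

The idea that a module which is trivial on a Sylow subgroup is governed by a system of lines over the nontrivial $p$-subgroups comes from Balmer \cite{Bal} and Grodal \cite{Gr}. Our trivialization of that system follows the usual proof of Alperin's fusion theorem. Dimension functions and orientation characters also govern two neighboring classification problems for finite groups: homotopy actions on spheres, studied by Grodal and Smith \cite{GS}, and endotrivial complexes of permutation modules, studied by Miller \cite{Mi} and by G\'omez and Miller \cite{GoMi}. We do not use those classifications.

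\section{Admissible functions and the categories $\cD(G)$ and $\St(W)$}\label{sec:statement}

Throughout, $G$ and $W$ are compact Lie groups, and subgroups are closed unless we say otherwise. We write $\Sp^G$ for the symmetric monoidal $\infty$-category of genuine $G$-spectra. The \emph{size} of a subgroup $H$ is the pair $(\dim H,|\pi_0H|)$. Sizes are well ordered lexicographically, and a proper subgroup has strictly smaller size.

\subsection{Admissible functions}

The subgroups of $G$ form a compact space $\Sub(G)$ under the Hausdorff metric. By the theorem of Montgomery and Zippin \cite{MZ}, if $K_i\to H$ in $\Sub(G)$, then there are elements $g_i\to e$ such that $g_iK_ig_i^{-1}\subset H$ for all large $i$.

A \emph{subquotient} of $G$ is a group $Q=K/H$, where $H$ is normal in $K\subset G$. A function $d$ on $\Sub(G)$ induces one on $\Sub(Q)$, which sends $L/H$ to $d(L)$. We again write $d$ for it.

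\begin{defn}\label{adm}
A function $d\in C(G)$ is a \emph{Borel--Smith function} if (A1)--(A3) hold for all finite subquotients $Q$ of $G$. It is \emph{admissible} if (A4) holds as well.
\begin{enumerate}
\item[(A1)] If $Q\cong C_p\times C_p$ for a prime $p$, then
\[ d(1)-d(Q)=\sum_{L\subset Q,\ |L|=p}\big(d(L)-d(Q)\big). \]
\item[(A2)] If $Q\cong C_p$ for an odd prime $p$, then $d(1)\equiv d(Q) \pmod 2$.
\item[(A3)] If $Q$ is cyclic of order $4$ or quaternion of order $8$, and $L$ is its subgroup of order $2$, then $d(1)\equiv d(L)\pmod{|Q|/2}$.
\item[(A4)] Let $Q=E\rtimes C$, where $E\neq 1$ is an elementary abelian $p$-group, $p$ is odd, and $C$ is a cyclic $q$-group for a prime $q\neq p$. If $C$ acts irreducibly on $E$ and its image in $\mathrm{Aut}(E)$ has order $n$, then
\[ d(1)-d(E)\equiv n\,\big(d(C)-d(Q)\big)\pmod{2n}. \]
\end{enumerate}
The admissible functions form a subgroup $C_{\mathrm{adm}}(G)$ of $C(G)$.
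\end{defn}

Both notions pass to subquotients. We need the following classical results.

\begin{thm}\label{classical}
\begin{enumerate}
\item[(i)] The dimension function of an invertible spectrum for a finite group is a Borel--Smith function.
\item[(ii)] Every Borel--Smith function on a finite $p$-group has the form $K\mapsto \dim V^K$ for a virtual real representation $V$.
\end{enumerate}
\end{thm}

By \cite{FLM}, an invertible spectrum has the form $S^{-V}\sma\Sigma^\infty A$, where $A$ is a finitely dominated based $G$-CW complex whose fixed point spaces are homotopy equivalent to spheres. Thus (i) is Smith theory \cite[III.4, III.5]{tD}. Part (ii) is \cite[III.5.4]{tD}; see also \cite{DH}.

\subsection{The main theorem as an exact sequence}

In view of \eqref{FLM}, Theorem \ref{MAIN} takes the following form.

\begin{thm}[Main theorem]\label{MAIN2}
For every compact Lie group $G$, there is a short exact sequence
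\[ 0\rtarr \Pic(A(G))\rtarr\Pic(\Sp^G)\xrightarrow{\ \dim\ } C_{\mathrm{adm}}(G)\rtarr 0. \]
\end{thm}

\begin{cor}
A function $d\in C(G)$ is realized by an invertible $G$-spectrum if and only if, for each finite subquotient $Q$, the induced function is realized by an invertible $Q$-spectrum.
\end{cor}

\begin{rem}
The theorem is a stable one. It says that $d$ is admissible exactly when its sum with the dimension function of some representation is the dimension function of a complex $A$ as above. It does not say how large that representation must be, or when $A$ can be taken to be finite.
\end{rem}

\subsection{The linearized category $\cD(G)$}

Let $\cD(G)$ be the category of modules in $\Sp^G$ over the inflation of the nonequivariant ring spectrum $H\bZ$. We write $\otimes$ for its product and $\one$ for its unit. The $H$-fixed point spectrum of $\one$ is $\bS^H\sma H\bZ$, so that $\pi_0^H\one=A(H)$. In particular, $\one$ is not the Eilenberg--Mac\,Lane spectrum of the constant Mackey functor. The orbits are dualizable compact generators, hence the compact objects of $\cD(G)$ are the dualizable ones. We write $DX$ for the dual of $X$.

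For a subgroup $H$ with Weyl group $W=N_G(H)/H$, we have the exact, symmetric monoidal, geometric fixed point functor $\Phi^H\colon\cD(G)\rtarr\cD(W)$. We write $\ph^HX$ for the local system of chain complexes on $BW$ that underlies $\Phi^HX$. When we write $\ph^HX\simeq\bZ[n]$, we refer only to the underlying complex. The functors $\ph^H$ jointly detect equivalences. Applying them to $DX\otimes X\rtarr\one$, we see that a compact object $X$ is invertible if each $\ph^HX$ is a shift of $\bZ$.

We write $\cP$ for the family of proper subgroups of the group at hand. The following lemma is a standard consequence of compactness; compare \cite{BGH,FLM}.

\begin{lem}\label{loccon}
If $X\in\cD(G)$ is compact, then the equivalence class of the complex $\ph^HX$ is a locally constant function of $H$.
\end{lem}

\begin{proof}
By the Montgomery--Zippin theorem, it suffices to consider subgroups $K\subset H$ close to $H$. We may therefore assume that $G=H$. Let $B=\ph^HX$, and regard it as a compact object of $\cD(H)$ by inflation. We have $B=(\tE\cP\sma X)^H$, and $\tE\cP$ is the colimit of the spheres $S^V$ with $V^H=0$. The identity of $B$ therefore gives a map $B\rtarr S^V\sma X$, for some such $V$, whose cofiber $Z$ satisfies $\tE\cP\sma Z\simeq 0$. Since $Z$ is compact, $Z\rtarr S^U\sma Z$ is null for some $U$ with $U^H=0$. If $K$ is close enough to $H$, then $U^K=V^K=0$. Then $\ph^KZ\simeq 0$ and $\ph^KX\simeq B$.
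\end{proof}

The next result is proven in Section \ref{sec:lift}. For finite groups it is due to Krause \cite{Kr}.

\begin{thm}\label{lift}
Every invertible object of $\cD(G)$ is equivalent to $X\sma H\bZ$ for an invertible $G$-spectrum $X$.
\end{thm}

\subsection{The stable category $\St(W)$ and Tate cohomology}\label{sec:tate}

Let $\Loc(W)$ be the category of local systems on $BW$ whose underlying complexes have finitely generated total homology. Call an object \emph{perfect} if it lies in the thick subcategory generated by the chains $C_*(W)$. The perfect objects form a tensor ideal. They are closed under duals, since $DC_*(W)\simeq C_*(W)[-\dim W]$. Let $\St(W)$ be the Verdier quotient of $\Loc(W)$ by the perfect objects.

For $A\in\Loc(W)$, let $b(A)\in\cD(W)$ be the cofree object with underlying local system $A$, and let $t(A)=\tE W\sma b(A)$ be its Tate spectrum \cite{GM}. For $K\subset W$, we set
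\[ \hH^i(K;A)=\pi_{-i}^K\,t(A). \]
For finite $K$ this is classical Tate hypercohomology. We use the following standard properties; see \cite{GM} and \cite[\S\S I.3, I.4]{NS} for the first two.
\begin{enumerate}
\item[(T1)] The groups $\hH^i(K;A)$ are finitely generated, since the norm sequence places them between homology and cohomology groups of $BK$.
\item[(T2)] The functor $t$ annihilates perfect objects, and the group of maps $A\rtarr B$ in $\St(K)$ is $\hH^0(K;DA\otimes B)$, compatibly with restriction.
\item[(T3)] If $Y\in\cD(W)$ is compact, then $t(\ph^1Y\otimes A)\simeq Y\otimes t(A)$, by duality.
\item[(T4)] There are conjugations $c_g$ and Becker--Gottlieb transfers $\tr_K^W$. The composite $\tr_K^W\res^W_K$ is multiplication by $\chi(W/K)$, since $A(W)$ acts through $H^0(BW;\bZ)=\bZ$.
\item[(T5)] If $P\subset W$ has prime order and $x\in\hH^0(K;A)$, then
\[ \res^W_P\,\tr_K^W x=\sum_F\chi(F)\,\res_P(c_{g_F}x). \]
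Here $F$ runs over the components of $(W/K)^P$, and $g_FK\in F$.
\end{enumerate}
Property (T5) is the double coset formula \cite{Fe}, \cite[IV.6]{LMS}. The terms that come from free $P$-orbits vanish because $\hH^0(1;A)=0$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduction to a single Weyl group}

For a character $w\colon W\rtarr\{\pm1\}$, let $\bZ^w$ be the corresponding local system. The essential point is the following result, which we prove in Section \ref{sec:transfer}.

\begin{thm}[Local form of the main theorem]\label{LOCAL}
Let $d\in C(W)$ be admissible. Let $Y\in\cD(W)$ be compact, with $\ph^KY\simeq\bZ[d(K)]$ for all $K\neq1$. Then $\ph^1Y$ is isomorphic in $\St(W)$ to $\bZ^w[d(1)]$ for a character $w$.
\end{thm}

To apply it, we must be able to change $\ph^HX$ by a perfect object.

\begin{lem}\label{attach}
Let $X\in\cD(G)$ be compact, let $W=N_G(H)/H$, and let $B\in\Loc(W)$ be isomorphic to $\ph^HX$ in $\St(W)$. Then there is a compact $X'\in\cD(G)$ such that $\ph^HX'\simeq B$ and $\ph^KX'\simeq\ph^KX$ whenever $K$ is not subconjugate to $H$.
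\end{lem}

\begin{proof}
Suppose first that $B$ is the cofiber of a map $f\colon F\rtarr\ph^HX$ with $F$ perfect. Local systems are the same as free objects of $\cD(W)$, and in this way $F$ is a compact object of $\cD(W)$. Inflate $F$ to $N_G(H)$ and induce up to $G$ to obtain $\widetilde F\in\cD(G)$. This construction takes $W_+$ to $G/H_+$. Therefore $\widetilde F$ is compact, the canonical map $F\rtarr\ph^H\widetilde F$ is an equivalence, and $\ph^K\widetilde F\simeq0$ unless $K$ is subconjugate to $H$.

Let $\cF$ be the family of conjugates of proper subgroups of $H$. By adjunction, maps $\widetilde F\rtarr\tE\cF\sma X$ correspond to maps $F\rtarr(\tE\cF\sma X)^H$ in $\cD(W)$. The underlying local system of the target is $\ph^HX$. Since $F$ is free, $f$ determines such a map, and applying $\ph^H$ recovers $f$. By compactness, the map factors through $\widetilde A\sma X$, where $\widetilde A$ is the unreduced suspension of a finite subcomplex $A$ of $E\cF$. As $\widetilde A^K=S^0$ for $K\notin\cF$, the cofiber $X'$ of $\widetilde F\rtarr\widetilde A\sma X$ is as required, with $\ph^HX'\simeq B$ as local systems.

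If $B$ is the fiber of a map $\ph^HX\rtarr F$ with $F$ perfect, we apply the first case to $DF\rtarr\ph^HDX$ and dualize. In general, an isomorphism in $\St(W)$ is represented by maps $\ph^HX\rtarr B'\longleftarrow B$ with perfect cofibers, and we apply the two cases in turn.
\end{proof}

\begin{proof}[Proof that admissible functions are realized]
Let $d\in C_{\mathrm{adm}}(G)$. For a compact $X\in\cD(G)$, call $K$ \emph{bad} if $\ph^KX\not\simeq\bZ[d(K)]$. The bad subgroups form a closed subset of $\Sub(G)$, by Lemma \ref{loccon}. We consider pairs $(X,\cL)$, where $\cL$ is a finite set of subgroups and every bad subgroup is subconjugate to a member of $\cL$. We start with $(0,\{G\})$.

Suppose that $\cL$ is nonempty, and choose $H\in\cL$ of maximal size. No subgroup that properly contains $H$ is bad, so Theorem \ref{LOCAL} applies to $Y=\Phi^HX$. Lemma \ref{attach} then gives an $X'$ for which $H$ is not bad and which agrees with $X$ at all subgroups not subconjugate to $H$. The subgroups of $H$ that are bad for $X'$ form a compact set of proper subgroups of $H$. By the Montgomery--Zippin theorem, there are finitely many of them, say $H_1,\dots,H_r$, such that each of the others is subconjugate to some $H_i$. We obtain a new pair $(X',\cL')$ by replacing $H$ with $H_1,\dots,H_r$.

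Each step replaces one size by finitely many smaller ones. Since sizes are well ordered, K\"onig's lemma shows that the process stops. At that point $\cL$ is empty, so $X$ is invertible with $\ph^KX\simeq\bZ[d(K)]$ for all $K$. The invertible $G$-spectrum given by Theorem \ref{lift} has dimension function $d$.
\end{proof}

\subsection{Results about compact Lie groups}\label{sec:facts}

A compact Lie group is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group. We recall three facts; see \cite[Appendix]{JMO} for the first two.
\begin{enumerate}
\item[(L1)] Every $p$-toral subgroup of $W$ lies in a maximal one. The maximal $p$-toral subgroups $S$ are conjugate, each lies in the normalizer of a maximal torus, and $\chi(W/S)$ is prime to $p$.
\item[(L2)] If $P\subsetneq S$ are $p$-toral, there is a $p$-toral group $P'$ with $P\subsetneq P'\subset N_S(P)$.
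\item[(L3)] Let the identity component of $N$ be a torus $T$, and let $T_\infty$ be the torsion subgroup of $T$. There is a locally finite subgroup $N_\infty\subset N$, in general not closed, such that $N_\infty T=N$ and $N_\infty\cap T=T_\infty$. Every finite subgroup of $N$ is conjugate into $N_\infty$. If $N$ is $p$-toral, the same holds with $p$-power torsion and finite $p$-subgroups.
\end{enumerate}
Fact (L3) holds because multiplication by $|N/T|$ is invertible on $T/T_\infty$, so that $H^1$ and $H^2$ of every subgroup of $N/T$ with these coefficients vanish.

In particular, a $p$-toral group $P$ with identity component $T$ has finite subgroups $P_k\subset P_{k+1}\subset\cdots$, defined for large $k$, such that $P_kT=P$ and $P_k\cap T=T[p^k]$. Every finite $p$-subgroup of $P$ is conjugate in $P$ into some $P_k$.

\subsection{The orientation character and finite $p$-groups}

We first identify the character $w$ of Theorem \ref{LOCAL}.

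\begin{lem}\label{char}
Let $d\in C(W)$ be a Borel--Smith function. There is a continuous character $w\colon W\rtarr\{\pm1\}$ such that
\begin{equation}\label{sign}
w(g)=(-1)^{d(1)-d(\langle g\rangle)}
\end{equation}
for all $g$ of prime power order.
\end{lem}

\begin{proof}
Suppose first that $W$ is finite, with Sylow $2$-subgroup $S$. By Theorem \ref{classical}(ii), $d$ is given on $S$ by a virtual representation $V$. The right side of \eqref{sign} is then the character $\det V$ of $S$. This character takes equal values on elements that are conjugate in $W$, so it extends to a character $w$ of $W$ by the focal subgroup theorem. Neither side of \eqref{sign} changes when $g$ is replaced by its $2$-part, by (A2). Thus \eqref{sign} holds for every $g\in W$.

In general, let $N$ be the normalizer of a maximal torus $T$, and take $N_\infty$ as in (L3). By the finite case, \eqref{sign} defines a character of $N_\infty$. It is trivial on the divisible group $T_\infty$. An element of $N_\infty$ in the identity component of $W$ is conjugate in $W$ to an element of $T_\infty$, so the character is trivial on it too. Since $N_\infty$ maps onto $\pi_0W$, we obtain a character $w$ of $\pi_0W$. By (L1) and (L3), every element of prime power order is conjugate into $N_\infty$.
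\end{proof}

\begin{lem}\label{pgroup}
Let $P$ be a finite $p$-group and $V$ a virtual real representation of $P$. Let $Y\in\cD(P)$ be compact, with $\ph^KY\simeq\bZ[\dim V^K]$ for all $K\neq1$.
\begin{enumerate}
\item[(i)] $\ph^1Y$ is isomorphic to $\bZ^{\det V}[\dim V]$ in $\St(P)$.
\item[(ii)] If also $\ph^1Y\simeq\bZ[\dim V]$, then $P$ acts on the homology of $\ph^1Y$ by $\det V$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $P\neq1$ and, after smashing with $S^{-V}$, that $V=0$. The geometric fixed points of $\tE P\sma Y$ are connective. Hence $\tE P\sma Y$ and $E\cP_+\sma\tE P\sma Y$ are connective, and
\[ \pi_0^P(\tE P\sma Y)\rtarr\pi_0\ph^PY\cong\bZ \]
is surjective. Choose an element $x$ that maps to a generator, and choose $x'$ in the same way for $DY$. Their pairing $\langle x',x\rangle\in\pi_0^P(\tE P\sma\one)$ is the image of an element $a\in A(P)$, since $EP_+\sma\one$ is connective. The mark of $a$ at $P$ is $\pm1$, and all marks of $a$ are congruent modulo $p$. Therefore $\ph^Kx$ has degree prime to $p$ for every $K\neq1$.

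Thus $x$ is a $p$-local isomorphism $\one\rtarr Y$ in the quotient of the compact objects of $\cD(P)$ by the free ones. The functor $\ph^1$ maps this quotient to $\St(P)$, whose morphism groups are annihilated by $|P|$. This proves (i). For (ii), the same argument with $\tE P$ omitted gives a map $\one\rtarr Y$ of nonzero underlying degree, so the action is trivial.
\end{proof}

From here through Section \ref{sec:transfer}, we fix a Borel--Smith function $d\in C(W)$ and a compact $Y\in\cD(W)$ such that $\ph^KY\simeq\bZ[d(K)]$ for all $K\neq1$. With $w$ as in Lemma \ref{char}, we set
\[ M=\ph^1Y\otimes\bZ^w[-d(1)]\in\Loc(W). \]
Theorem \ref{classical}(ii) and Lemma \ref{pgroup}(i) give
\begin{equation}\label{Ptriv}
M\cong\bZ\quad\text{in $\St(P)$, for every finite subgroup $P$ of prime power order.}
\end{equation}
We must show that $M\cong\bZ$ in $\St(W)$ when $d$ satisfies (A4).

\subsection{The lines associated to $p$-toral subgroups}

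\begin{lem}\label{limit}
Let $P$ be $p$-toral, with subgroups $P_k$ as in Section \ref{sec:facts}. For $A\in\Loc(P)$, restriction induces an isomorphism
\[ \hH^0(P;A)\otimes\bZ_p\cong\lim_k\hH^0(P_k;A). \]
\end{lem}

\begin{proof}
Let $r=\dim P$; we may assume that $r>0$. Let $B_k\in\Loc(P)$ be the cofiber of $\bZ\rtarr C^*(P/P_k)$. By (T3), the cofiber of $t(A)^P\rtarr t(A)^{P_k}$ is $t(A\otimes B_k)^P$. The projection $P/P_k\rtarr P/P_{k+1}$ can be identified with the $p$th power map of an $r$-torus. Hence $B_k/p$ has cohomology only in degrees $1,\dots,r$, and $B_{k+1}/p\rtarr B_k/p$ is zero on cohomology. Each such map lifts one stage further up the Whitehead tower of its target, so a composite of $r$ of them is null as a map of local systems.

It follows that $t(A)^P\rtarr\lim_k t(A)^{P_k}$ is an equivalence modulo $p$. The homotopy groups of $t(A)^{P_k}$ are finite $p$-groups. The target is therefore $p$-complete and there is no $\lim^1$ term. The conclusion follows from (T1).
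\end{proof}

\begin{defn}
For a nontrivial $p$-toral subgroup $P\subset W$, let $L_P=\hH^0(P;M)/p$.
\end{defn}

\begin{lem}\label{lines}
Each $L_P$ is a one-dimensional $\bF_p$-vector space, and restriction $L_P\rtarr L_{P'}$ is an isomorphism for nontrivial $p$-toral groups $P'\subset P$. If $\dim P>0$, then $\hH^0(P;M)\otimes\bZ_p\cong\bZ_p$.
\end{lem}

\begin{proof}
For finite $P$, \eqref{Ptriv} identifies the restriction on $\hH^0$ with the surjection $\bZ/|P|\rtarr\bZ/|P'|$. For infinite $P$, Lemma \ref{limit} then shows that $\hH^0(P;M)\otimes\bZ_p\cong\bZ_p$ and that $L_P\cong L_{P_k}$. Conjugating into some $P_k$ proves the claim when $P'$ is finite. The general case follows on restricting further to a nontrivial finite $p$-subgroup of $P'$.
\end{proof}

\subsection{The action of normalizers}

The congruence (A4) enters through the following computation.

\begin{prop}\label{action}
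Let $Q=E\rtimes C$ be a subgroup of $W$ of the form described in (A4). Then $C$ acts trivially on $L_E$ if and only if $d$ satisfies the congruence of (A4) on $Q$.
\end{prop}

\begin{proof}
We may assume that $W=Q$. Let $g$ generate $C$. By (A2), we can write $d(1)-d(E)=2m$.

The ring $R_*=\pi_*\ph^Et(\bZ)$ is obtained from $H^{-*}(E;\bZ)$ by inverting the Euler classes of the nontrivial complex characters of $E$. Choose an eigenvector $v\in E\otimes\overline{\bF}_p$ of $g$. Since $E$ is irreducible, the eigenvalue has order $n$. The linear forms in $E^*$ that vanish at $v$ form a proper $C$-invariant subspace, so only the zero form vanishes there. Consider the ring homomorphism
\[ H^*(E;\bZ)\rtarr H^*(E;\bF_p)/(H^1)=\mathrm{Sym}(E^*)\rtarr\overline{\bF}_p[u], \]
where $u$ has cohomological degree $2$ and the last map sends $\alpha\in E^*$ to $\alpha(v)u$. It sends each Euler class to a nonzero multiple of $u$, so it extends to
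\[ \rho\colon R_*\rtarr\overline{\bF}_p[u^{\pm1}]. \]
The map $\rho$ is $C$-equivariant when $g$ acts on $u^{-1}$ by a suitable primitive $n$th root of unity $\zeta$.

By (T3), we have $\ph^Et(\ph^1Y)\simeq\ph^EY\otimes\ph^Et(\bZ)$. The character $w$ is trivial on $E$. Passage to geometric fixed points, followed by $\rho$, thus gives a $C$-map
\begin{equation}\label{embed}
L_E\rtarr\bZ^w\otimes H_{d(E)}(\ph^EY)\otimes\overline{\bF}_p\,u^{-m}.
\end{equation}
By \eqref{Ptriv}, a generator $x$ of $\hH^0(E;M)$ is an isomorphism $\bZ\rtarr M$ in $\St(E)$, and it induces an equivalence $t(\bZ)\rtarr t(M)$ of $E$-spectra. The image of $x$ is therefore a basis of the free $R_*$-module $\pi_*\ph^Et(M)$. Hence \eqref{embed} is nonzero, and so injective.

By \eqref{sign}, $g$ acts on $\bZ^w$ by $(-1)^{d(1)-d(C)}$. By Theorem \ref{classical}(ii) and Lemma \ref{pgroup}(ii), applied to $\Phi^EY\in\cD(C)$, it acts on $H_{d(E)}(\ph^EY)$ by $(-1)^{d(E)-d(Q)}$. Put $\delta=d(C)-d(Q)$. Since $d(1)-d(E)$ is even, $g$ acts on $L_E$ by $(-1)^\delta\zeta^m$. As $p$ is odd, this scalar is $1$ if and only if either $\delta$ is even and $m\equiv0\pmod n$, or $\delta$ is odd, $n$ is even, and $m\equiv n/2\pmod n$. That is the congruence $2m\equiv n\delta\pmod{2n}$.
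\end{proof}

\begin{cor}\label{normalizer}
If $d$ is admissible and $P\neq1$ is $p$-toral, then $N_W(P)$ acts trivially on $L_P$.
\end{cor}

\begin{proof}
The action is a homomorphism $\pi_0N_W(P)\rtarr\bF_p^\times$, so we may assume that $p$ is odd. Every component of a compact Lie group contains an element of finite order. It therefore suffices to consider an element $g\in N_W(P)$ whose order is a power of a prime $q\neq p$. The central elements of $P$ of order dividing $p$ form a nontrivial characteristic elementary abelian subgroup. Let $E$ be a minimal nontrivial $g$-invariant subgroup of it. The isomorphism $L_P\rtarr L_E$ commutes with $g$, and Proposition \ref{action} applies to $E\rtimes\langle g\rangle$.
\end{proof}

\subsection{Fusion, transfer, and the proof of Theorem \ref{LOCAL}}\label{sec:transfer}

Assume now that $d$ is admissible. Let $S$ be a maximal $p$-toral subgroup of $W$, suppose that $S\neq1$, and choose $\ell\neq0$ in $L_S$. For $g\in W$ and a nontrivial $p$-toral subgroup $P\subset gSg^{-1}$, let
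\[ \ell(g,P)=\res_P(c_g\ell)\in L_P. \]
This element is nonzero, by Lemma \ref{lines}.

\begin{lem}\label{fusion}
The element $\ell(g,P)$ does not depend on $g$.
\end{lem}

\begin{proof}
Suppose that $\ell(g_1,P)\neq\ell(g_2,P)$, and write $S_i=g_iSg_i^{-1}$. The inequality persists if we enlarge $P$ to a maximal $p$-toral subgroup of $S_1\cap S_2$. The groups $S_1\cap S_2$ are the isotropy groups of the compact $W$-manifold $W/S\times W/S$, so they fall into finitely many conjugacy classes. By (L1), so do their maximal $p$-toral subgroups. We may therefore choose a counterexample in which $P$ has the largest possible size.

If $P$ equals $S_1$ or $S_2$, then it equals both, and $a=g_2g_1^{-1}$ normalizes $P$. Then $\ell(g_2,P)=c_a\ell(g_1,P)=\ell(g_1,P)$ by Corollary \ref{normalizer}, a contradiction.

Otherwise, (L2) gives $p$-toral groups $P_i$ with $P\subsetneq P_i\subset N_{S_i}(P)$ for $i=1,2$. By (L1), there are a maximal $p$-toral subgroup $R$ of $N_W(P)$ that contains $P_1$, an element $a\in N_W(P)$ with $aP_2a^{-1}\subset R$, and an element $g_3\in W$ with $R\subset g_3Sg_3^{-1}$. The maximality of $P$ gives
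\[ \ell(g_1,P_1)=\ell(g_3,P_1)\quad\text{and}\quad \ell(g_3,aP_2a^{-1})=\ell(ag_2,aP_2a^{-1}). \]
Restricting to $P$ and using Corollary \ref{normalizer}, we reach the contradiction
\[ \ell(g_1,P)=\ell(g_3,P)=\ell(ag_2,P)=c_a\ell(g_2,P)=\ell(g_2,P). \qedhere \]
\end{proof}

\begin{prop}\label{class}
There is an element $x\in\hH^0(W;M)$ whose image in $L_P$ is nonzero for every prime $p$ and every nontrivial $p$-toral subgroup $P$.
\end{prop}

\begin{proof}
Fix $p$. By (L1) and Lemma \ref{lines}, an element of $\hH^0(W;M)$ that is nonzero in $L_P$ for one nontrivial $p$-toral $P$ is nonzero for all of them. Suppose that $S\neq1$, lift $\ell$ to $y\in\hH^0(S;M)$, and let $x_p=\tr_S^Wy$. Let $P\subset S$ have order $p$. By (T5) and Lemma \ref{fusion}, the image of $x_p$ in $L_P$ is
\[ \chi\big((W/S)^P\big)\,\ell(e,P). \]
This is nonzero, since $\chi((W/S)^P)\equiv\chi(W/S)\not\equiv0\pmod p$. Thus $x_p$ has the required property at the prime $p$.

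If $W$ is finite, we take $x$ to be the sum of the $p$-primary components of the $x_p$. Otherwise, choose a circle subgroup $T\subset W$. It is $p$-toral for every $p$, so $\hH^0(T;M)\cong\bZ$ by (T1) and Lemma \ref{lines}. The restriction of $x_p$ to $T$ is not divisible by $p$. Therefore $\hH^0(W;M)\rtarr\hH^0(T;M)$ is surjective, and any $x$ that maps to a generator is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCAL}]
Regard the element $x$ of Proposition \ref{class} as a map $\bZ\rtarr M$ in $\St(W)$. Let $Z\in\Loc(W)$ represent its cofiber, and let $A=DZ\otimes Z$. Let $P$ be a nontrivial finite $p$-subgroup. Under \eqref{Ptriv}, the restriction of $x$ to $P$ is a unit of $\bZ/|P|$. Hence $Z\cong0$ in $\St(P)$ and $\hH^0(P;A)=0$.

By Lemma \ref{limit}, $\hH^0(S;A)\otimes\bZ_p=0$ for a maximal $p$-toral subgroup $S$. This is also true if $S=1$. By (T4) and (L1), $\hH^0(W;A)\otimes\bZ_p=0$. Since this holds for every $p$, (T1) gives $\hH^0(W;A)=0$. By (T2), the identity of $Z$ is zero in $\St(W)$. Thus $x$ is an isomorphism.
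\end{proof}

\subsection{Necessity of the conditions}

It remains to show that the dimension function $d$ of an invertible $G$-spectrum $X$ is admissible. It lies in $C(G)$, by \eqref{FLM}. For a finite subquotient $Q=K/H$, the induced function is the dimension function of the invertible $Q$-spectrum $\Phi^HX$. Thus $d$ is a Borel--Smith function, by Theorem \ref{classical}(i).

Let $Q=E\rtimes C$ be as in (A4), and take $W=Q$ and $Y=\Phi^HX\sma H\bZ$. The homology of $M$ is a single copy of $\bZ$ in degree zero. By Theorem \ref{classical}(ii), Lemma \ref{pgroup}(ii), and \eqref{sign}, each element of prime power order acts trivially on it. Hence $M$ is the trivial local system, and $C$ acts trivially on $L_E=\hH^0(E;\bZ)/p$. Proposition \ref{action}, which did not assume (A4), now gives the congruence. This completes the proof of Theorems \ref{MAIN} and \ref{MAIN2}.

\section{Some examples}\label{sec:examples}

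\begin{exmp}[The rank of $E$ cannot be bounded]\label{rank}
Let $j\geq1$, let $E$ be the additive group of the field with $3^{2^j}$ elements, and let $C$ be the group of $n$th roots of unity in that field, where $n=2^{j+2}$. Since $3$ has order $2^j$ modulo $n$, the action of $C$ on $E$ is irreducible. Let $G=E\rtimes C$, and define $d(G)=1$ and $d(H)=0$ for $H\neq G$.

The function $d$ vanishes on the subquotients of proper subgroups. The proper quotients of $G$ are cyclic $2$-groups, and no condition involves the value at the top of such a group. Thus $d$ is a Borel--Smith function and is realized on every proper subquotient. However, (A4) for $G$ itself reads $0\equiv-n\pmod{2n}$. Therefore $2d$ is realized but $d$ is not.
\end{exmp}

In the next two examples, $D_n$ denotes the dihedral group of order $2n$.

\begin{exmp}[The group $A_5$]
This is the case treated in \cite{Kr}. Here $d$ is realized if and only if
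\begin{gather*}
d(1)+2d(D_2)=3d(C_2),\qquad d(D_2)\equiv d(A_4)\pmod2,\\
d(1)-d(C_p)\equiv2\big(d(C_2)-d(D_p)\big)\pmod4\quad\text{for } p=3,5.
\end{gather*}
\end{exmp}

\begin{exmp}[The group $SO(3)$]
Up to conjugacy, the subgroups are $C_n$, $D_n$, $SO(2)$, $O(2)$, $A_4$, $\Sigma_4$, $A_5$, and $SO(3)$, with $D_1$ conjugate to $C_2$. Continuity says that $d(C_n)=d(SO(2))$ and $d(D_n)=d(O(2))$ for large $n$. Condition (A1) for $D_{2n}/C_n$ reads
\[ d(C_n)-d(C_{2n})=2\big(d(D_n)-d(D_{2n})\big). \]
Given continuity, these equations are equivalent to
\[ d(C_n)-d(SO(2))=2\big(d(D_n)-d(O(2))\big)\quad\text{for all } n\geq1. \]
They imply all of the remaining conditions on the subquotients of $O(2)$. The only other subquotients that impose conditions are $A_4/D_2$ and $\Sigma_4/D_2$. Together they impose the single congruence
\[ d(D_2)-d(A_4)\equiv2\big(d(D_4)-d(\Sigma_4)\big)\pmod4. \]
Thus a continuous function is realized by an invertible $SO(3)$-spectrum exactly when the last two displays hold. The values at $A_5$ and $SO(3)$ are arbitrary.
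\end{exmp}

\section{Appendix: Lifting invertible objects from $H\bZ$ to the sphere}\label{sec:lift}

We prove Theorem \ref{lift}. For a connective nonequivariant $E_\infty$ ring $R$, let $\cD(G;R)$ be the category of modules in $\Sp^G$ over the inflation of $R$. The fixed point functors $X\mapsto X^H$ take values in $R$-modules. They preserve limits, commute with base change in $R$, and jointly detect equivalences.

Call $X$ \emph{bounded below} if the spectra $X^H$ are bounded below uniformly in $H$. Since orbits are connective, compact objects are bounded below, and so in particular are invertible ones. Tensor products of bounded below objects are bounded below.

\begin{lem}\label{nakayama}
Let $R\rtarr\bar R$ be a map of connective $E_\infty$ rings that is an isomorphism on $\pi_0$. If $X\in\cD(G;R)$ is bounded below and $X\otimes_R\bar R$ is equivalent to the unit, then $X$ is equivalent to the unit.
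\end{lem}

\begin{proof}
Base change to $\bar R$ preserves the lowest nonzero homotopy group of a bounded below $R$-module. Applying this to each $X^H$, we see that $X$ is connective and that $\pi_0^GX\cong\pi_0^G(X\otimes_R\bar R)$. The given equivalence therefore lifts to a map from the unit to $X$. The cofiber of this map is bounded below and has zero base change, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $R_n=\tau_{\leq n}\bS$, so that $R_0=H\bZ$, and let $X_0\in\cD(G)$ be invertible. We construct invertible objects $X_n\in\cD(G;R_n)$ with equivalences
\[ X_{n+1}\otimes_{R_{n+1}}R_n\simeq X_n. \]

The map $R_{n+1}\rtarr R_n$ is a square-zero extension \cite[7.4.1.28]{HA}. That is, $R_{n+1}$ is the pullback of two $E_\infty$ maps
\[ i_0,i_1\colon R_n\rtarr R'=R_n\oplus\Sigma^{n+2}H\pi_{n+1}\bS, \]
both of which are sections of the projection $R'\rtarr R_n$. Given $X_n$, its base changes along $i_0$ and $i_1$ are invertible and become equivalent over $R_n$. Applying Lemma \ref{nakayama} to their ratio, we see that they are equivalent. Choose an equivalence, write $X'$ for the common value, and let $X_{n+1}=X_n\times_{X'}X_n$.

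For a pullback square of connective rings whose maps are surjective on $\pi_0$, the categories of connective modules form a pullback square \cite[16.2.0.2]{SAG}. We apply this, after a shift, to the $H$-fixed points for each $H$. It shows that $X_{n+1}$ has the same lower bound as $X_n$ and has base change $X_n$. The same construction lifts $X_n^{-1}$. By Lemma \ref{nakayama}, the product of the two lifts is the unit, so $X_{n+1}$ is invertible.

Let $X=\lim_nX_n$ in $\Sp^G$. The fiber of $X_{n+1}\rtarr X_n$ is $X_0\otimes_{H\bZ}\Sigma^{n+1}H\pi_{n+1}\bS$, whose connectivity tends to infinity with $n$. Hence $X$ is bounded below, and the connectivities of both maps in
\[ X\sma H\bZ\rtarr X_n\sma H\bZ\rtarr X_n\otimes_{R_n}H\bZ\simeq X_0 \]
tend to infinity. The composite is independent of $n$, so it is an equivalence. In the same way, $X_0^{-1}$ lifts to a bounded below $G$-spectrum $X^\vee$. By Lemma \ref{nakayama}, applied to $\bS\rtarr H\bZ$, the product $X\sma X^\vee$ is the sphere $G$-spectrum. Thus $X$ is invertible.
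\end{proof}

\end{document}
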